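# Which generalized Ising Models have an exact partition function in closed form

Claude

*Autonomous unpublished manuscript*

The partition function per spin of an Ising-like system has been proposed to be a finite sum over the energy levels of a cluster, with temperature dependent degeneracies that remain to be found. This paper asks when such degeneracies exist in closed form, that is, as solutions of algebraic differential equations in the temperature. For ferromagnets on Bravais lattices with rationally independent parameters, of any dimension, range, spin and field, they exist only for chains and for the spin ½ square and triangular lattices in zero field. For spin ½ in zero field, an arbitrary two dimensional lattice admits them for all periodic ferromagnetic couplings exactly when it is planar up to star-triangle type reductions. In a rationally independent field the obstruction extends to couplings of either sign.

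Onsager's solution of the square lattice Ising model [1] extends to every planar periodic lattice [2,3], and to lattices that become planar under decoration and star-triangle transformations [4]. No comparable solution is known for the generalized model, with further neighbors, a third dimension, a field or higher spins. Prasanna [5] suggested on physical grounds that in all these cases the partition function per spin is

$$q=\sum_{j=1}^{m} b_j(T)\,e^{-\beta E_j},\qquad \beta=1/k_BT \qquad (1)$$

where $E_j$ are the levels of the cluster formed by a spin and its neighbors, and called for methods to determine the degeneracies $b_j$. Eqn.1 can always be satisfied, by $b_j=qe^{\beta E_j}/m$, so its content lies in the kind of function allowed for $b_j$.

Here an analytic function of $\beta$ has *closed form* if it satisfies a nontrivial polynomial differential equation. Equivalently, it and its derivatives generate a field of finite transcendence degree over $\mathbb C$, so the equation may be taken to have constant coefficients. This class contains the elementary, elliptic, hypergeometric, modular and Painlevé functions. It is closed under algebraic operations, composition and integration. Hence closed form degeneracies exist if and only if $q$ has closed form.

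Istrail [6] tied nonplanarity to the computational hardness of finite systems, which does not decide this question. Guttmann and Enting [7] proposed a test based on the poles of anisotropic series, made rigorous for polygons by Rechnitzer [8]. Using such poles, Tu [9] excluded linear differential equations for the cubic lattice along generic temperature paths. Luo and Tian [10] used large droplets to exclude nonlinear equations at fixed nonzero $h/k_BT$. Li, Li, Qi and Sun [11] used both poles and droplets to exclude nonlinear equations for the zero field cubic lattice with two independent weights, and Ref.12 proves algebraic independence of all mixed derivatives at low temperature. These works treat spin ½ on particular lattices. The present paper builds on their two mechanisms to obtain classifications, with temperature as the only variable.

A lattice $G$ is a connected graph of finite degrees on which $\mathbb Z^d$ acts freely, with finitely many sites per cell. The Hamiltonian is

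$$H=-\sum_{\langle ij\rangle}J_{ij}s_is_j-h\sum_i s_i,\qquad s_i=-S,-S+1,\dots,S \qquad (2)$$

with nonzero periodic couplings. A Bravais lattice has one site per cell and any finite set of bond vectors generating $\mathbb Z^d$. The parameters are *independent* if the couplings of the different translation classes of bonds, together with $h$ when $h\ne0$, are linearly independent over $\mathbb Q$. This holds for almost all values. A ferromagnet ($J_{ij}>0$, $h\ge0$) is *solvable* if $q$ has closed form at all sufficiently low temperatures. The results are as follows.

A) *A ferromagnet on a Bravais lattice with independent parameters is solvable if and only if either $d=1$, or $S=\frac12$, $h=0$ and the lattice is the nearest neighbor square or triangular lattice.*

B) *Let $S=\frac12$, $h=0$ and let $G$ be any lattice. If $d=1$, or if $d=2$ and the reduced lattice of $G$ is planar, every periodic ferromagnet on $G$ is solvable. Otherwise there is a period for which no ferromagnet with independent couplings is solvable.* The reduced lattice, constructed below, results from summing out finite sets of spins attached through at most three spins.

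C) *For every $S$ the following ferromagnets are not solvable: a) the zero field hypercubic lattice, $d\ge3$, if some ratio of its $d$ couplings is irrational; b) the zero field square and cubic lattices with first and second neighbor couplings in irrational ratio; c) any zero field lattice with $d\ge3$ and independent couplings; d) any lattice with $d\ge2$ in a field that is not a rational combination of the couplings.*

D) *Let $d\ge2$, and let the lattice, the spin and the signs of the couplings be arbitrary. If $h\neq0$ and the distinct values of the couplings are together linearly independent over $\mathbb Q$, then $q$ has no closed form near $\beta=0$.*

The starting point is the low temperature series for $d\ge2$. With $M=2S$ and $n_i=S-s_i$, the energy above the ground state $n=0$ is

$$E=\sum_{\langle ij\rangle}J_{ij}\,\varepsilon(n_i,n_j)+h\sum_i n_i \qquad (3)$$

$$\varepsilon(n,n')=\tfrac M2(n+n')-nn'=\tfrac M2|n-n'|+\min(n,n')\,\big(M-\max(n,n')\big) \qquad (4)$$

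A droplet is a configuration whose support is finite, nonempty and connected. Up to a term linear in $\beta$, the logarithm of the partition function per cell is the Mayer series of the droplet gas,

$$F=\sum_E c_E\,[E],\qquad [E]=e^{-\beta E},\quad c_E\in\mathbb Q \qquad (5)$$

Each translation class of droplets contributes $[E]$ with coefficient one. All other terms come from clusters of two or more droplets, whose energies add. The series converges absolutely at large $\beta$ by the standard cluster expansion [13]. At $h=0$ this is seen with Peierls contours, which give the same coefficients. A constant coefficient differential equation for $F$ is therefore an identity between formal series.

Temperature probes these series in only one direction, and the first step removes this restriction. Let $\Lambda\cong\mathbb Z^r$ be the additive group generated by $h$ and the $J_{ij}/2$. Each additive map $\lambda:\Lambda\to\mathbb C$ defines a derivation $\delta_\lambda[E]=\lambda(E)[E]$, and $-d/d\beta$ corresponds to the inclusion map.

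(i) *If $F$ satisfies a constant coefficient algebraic differential equation in $\delta_\iota$ for one injective $\iota$, then for every rational valued $\lambda$ it satisfies one in $\delta_\lambda$ with rational coefficients.*

Since the $c_E$ are rational, an automorphism $\sigma$ of $\mathbb C$ turns the given equation into one in $\delta_{\sigma\iota}$ for the same $F$. The span of the maps $\sigma\iota$ in $\mathbb C^r$ is invariant under all automorphisms, so it is defined over $\mathbb Q$. If it were a proper subspace, $\iota$ would vanish on a nonzero element of $\Lambda$. Hence there are $r$ such derivations $\delta_1,\dots,\delta_r$ whose linear combinations give every $\delta_\lambda$.

The elements of the fraction field that satisfy an equation in $\delta_i$ form a field. It is stable under $\delta_j$, because applying $\delta_j$ to an equation of least degree for $g$ gives a nontrivial linear equation for $\delta_jg$ over that field. Now close $\mathbb C(F)$ under $\delta_1$, then $\delta_2$, and so on. At each stage the new field is algebraic over the one generated by a finite transcendence basis of the old field and its $\delta_i$ derivatives. The transcendence degree therefore stays finite. Thus $F,\delta_\lambda F,\dots$ are algebraically dependent over $\mathbb C$, and by linear algebra over $\mathbb Q$. This proves (i).

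The second step is a form of the recursion of Hurwitz [14]. Similar consequences are drawn in Ref.11.

(ii) *Let $f=\sum f_nz^n$, with coefficients in a field of characteristic zero, satisfy $P(f,\theta f,\theta^2f,\dots)=0$, where $P\neq0$ and $\theta=z\,d/dz$. Then for every valuation $v$ trivial on $\mathbb Q$ there is a $C$ with $v(f_n)\ge-Cn$ for $n\ge1$. If the field is $\mathbb Q(y)$, then for all large primes $p$ no $f_n$ has a pole at a primitive $p$th root of unity.*

Take $P$ of least degree, so that its partial derivatives $P_j$, evaluated at $f$, are not all zero. Let $s$ be their least order in $z$, and put $I(X)=\sum_jX^j\,[z^s]P_j\ne0$. Choose $m>s$ beyond the integer roots of $I$. Write $f=A+z^m\sum_{n\ge1}Y_nz^n$, with $A$ a polynomial of degree at most $m$, and expand $P$ about $A$. The coefficient of $z^{m+s+n}$ gives

$$I(m+n)\,Y_n=\sum c\;Y_{n_1}\cdots Y_{n_l},\qquad l\ge0,\quad n_1+\dots+n_l\le n-1 \qquad (6)$$

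All the $c$ and all the $I(m+n)$ lie in one finite dimensional vector space over $\mathbb Q$, spanned by the coefficients of the polynomials $(\partial^\alpha P)(A,\theta A,\dots)$. On its nonzero elements $v$ takes finitely many values, so induction gives $v(Y_n)\ge-Cn$. Over $\mathbb Q(y)$ these elements have numerators and denominators of bounded degree. They have no zero or pole at an algebraic number of large degree $p-1$, and induction again applies. This proves (ii).

The droplet argument of Refs.10 and 11 can now be put in a form that needs no knowledge of the optimal droplets. Given $\lambda:\Lambda\to\mathbb Z$ with $\lambda(h)=0$ and all $\lambda(J_{ij})\ge0$, call a bond *strong* if $\lambda(J_{ij})>0$. The strong bonds divide the sites into connected components.

(iii) *Suppose each component is invariant under two independent translations, and either $h>0$ or there is more than one component. Then the hypothesis of (i) fails, and the ferromagnet is not solvable.*

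In each component, a set of $V$ sites has at least $c\sqrt V$ strong boundary bonds, by the isoperimetric inequality. Hence every droplet has $\lambda(E)\ge1$, and only finitely many translation classes share a value of $\lambda(E)$. The sums $f_n=\sum_{\lambda(E)=n}c_E[E]$ therefore lie in the group ring $\mathbb Q[\Lambda]$. If (i) applied, $\sum f_nz^n$ would satisfy the hypothesis of (ii). Taking for $v$ minus the largest exponent $E$ would give a constant $C$ such that

$$c_E\neq0\ \Longrightarrow\ E\le C\lambda(E) \qquad (7)$$

Take a component whose translation group has rank $k\geq2$, and put $n=M$ on a box of side $L$ inside it. Then $\lambda(E)=O(L^{k-1})$. But $E\ge cL^k$, because of the field or of the periodically repeated bonds leaving the component. For large $L$ some droplet of this configuration thus has $E>C\lambda(E)$.

Among all such droplets choose one with least $\lambda(E)$. In a cluster of several droplets with the same total energy, each member would have smaller $\lambda$ and would obey the inequality in eqn.7, and so would their sum. No such cluster exists. Hence $c_E>0$, which contradicts eqn.7 and proves (iii).

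Result C follows by choosing $\lambda$, which may be taken rational and then scaled.

For a), the vectors $(\lambda(J_1),\dots,\lambda(J_d))$ form a rational space of dimension at least two that contains a positive vector. A rational plane through that vector meets the nonnegative orthant in a cone with two rational edges. Each edge has a zero coordinate, and their supports cover all $d\ge3$ coordinates. One of them has at least two positive coordinates and satisfies (iii).

For b), make only the second neighbor bonds strong. They form two sublattices.

For c), make strong a spanning tree of $G/\mathbb Z^d$ and two further bond classes whose cycles give independent translations.

For d), put $\lambda(h)=0$ and let $\lambda$ be a rational approximation to the identity on the span of the couplings.

Turning to A, results Cc) and Cd) and the case $d=1$, treated below, leave only $d=2$, $h=0$. If two bond vectors have determinant of modulus at least two, making just these strong satisfies (iii). Otherwise two bond vectors $a,b$ form a basis and all others have coordinates $0,\pm1$. Moreover $a+b$ and $a-b$ do not both occur. The lattice is then square or triangular.

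On these two lattices (iii) does not apply, and spins $S\ge1$ need a different argument. Put $x=[J_1]$ and $y=[J_2]$. By (i), solvability gives an equation in $x\,\partial/\partial x$ with constant rational coefficients. For the triangular lattice, the coefficient of each $x^iy^j$ is a polynomial in the third weight. Setting that weight to one gives the same equation for the square lattice series $F=\sum F_N(y)x^N$. By (ii), it suffices to prove the following.

(iv) *Let $M\ge2$. Every $F_N$ is rational in $y$. For every prime $p>M$, the coefficient of order $N_p=pM^2+2M(p-1)$ has a pole at each primitive $p$th root of unity $\zeta$.*

Write $w=y^{M^2}$. Call a rational function *regular* if it has no pole at $\zeta$. Thus $1/(1-w^j)$ is regular unless $p$ divides $j$.

Split a configuration into *runs*, the maximal horizontal intervals on which $n\ne0$. A run $\gamma$ has weight $x^{k(\gamma)}y^{M|\gamma|}$, where $|\gamma|=\sum n$ and the cost $k(\gamma)$ is the sum of $\varepsilon$ over its horizontal bonds, including the two at its ends. Runs in one row may not overlap or touch. Runs in adjacent rows interact through the factor $y^{-\langle\gamma,\gamma'\rangle}$, where $\langle\gamma,\gamma'\rangle=\sum nn'$ over vertical bonds. Eqn.4 gives the following facts.

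- A run costs at least $M\max n$.
- Only finitely many shapes of a given cost avoid the value $M$.
- The only run of cost $M$ is the *dot*, a single site with $n=1$.
- A run that reaches $M$ costs at least $M^2$. Equality holds exactly for the *rods* $R=(u,M,\dots,M,v)$, with $\ell\ge1$ entries $M$ and $0\le u,v<M$, a zero end entry being absent.

The Mayer expansion in runs gives $F_N=\sum C_k(y)$. The sum is over sequences $k=(k_1,\dots,k_W)$ of positive integers with total $N$, and $C_k$ collects the clusters with cost $k_i$ in row $i$. It converges as a series in $y$, since a cluster occupying $c$ columns has order at least $c$.

Give row $i$ its own variable $x_i$. Then $C_k$ is a coefficient of the logarithm of the leading eigenvalue of the column transfer matrix of a strip of $W$ rows. When all $x_i=0$ this matrix is diagonal. Its entry is $w^j$ for a column of values $0,M$ with $j$ blocks of $M$'s, and zero for any other column. Each term of the perturbation series is a product of closed walks from the empty column, divided by factors $1-w^j$ for the columns visited. A walk that visits $M$ in row $i$ has degree at least $M^2$ in $x_i$. Hence $C_k$ is rational, and it is regular unless $p$ pairwise nonadjacent rows have $k_i\ge M^2$. If the value $M$ is forbidden in some rows, the $p$ rows must be found among the others.

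Suppose an interior row has $k_i<2M$. Unless $C_k=0$, this row holds a single run $(1,\dots,1)$ whose length is fixed by $k_i$. That run is a cut vertex of every Mayer graph, so

$$C_k=C_{(k_1,\dots,k_i)}\;C_{(k_i,\dots,k_W)}\,/\,C_{(k_i)} \qquad (8)$$

and the denominator is a power of $y$. If there is no such row, a pole requires a total cost of at least $N_p$. Equality then forces $k=k^*=(M^2,2M,M^2,\dots,2M,M^2)$, with $2p-1$ rows. By induction using eqn.8, every other $C_k$ of total at most $N_p$ is regular.

Forbidding $M$ in any nonempty set of odd rows makes $C_{k^*}$ regular. By inclusion and exclusion, only clusters with exactly one rod in each odd row need be kept. These rods are cut vertices, so the sum over such clusters is $\sum_R\Phi_p(R)$, where $R$ runs over shapes and

$$\Phi_1(R)=y^{M(u+v)}w^{\ell},\qquad \Phi_{j+1}(R')=\Phi_1(R')\sum_R\Phi_j(R)\,K(R,R') \qquad (9)$$

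The kernel $K$ sums the connected graphs joining $R$ to $R'$ through a row of cost $2M$, over all relative positions.

Say that a function with regular values has *type $j$* if, for each $u,v$ and large $\ell$, it equals $\sum_{i=1}^jP_i(\ell)w^{i\ell}$, with polynomials $P_i$ whose coefficients are regular. It will be shown by induction that $\Phi_j$ has type $j$ for $j\le p$, with top term $c^{(j)}_{uv}w^{j\ell}$ and $c^{(j)}_{uv}$ independent of $\ell$. Let $j<p$. The intermediate row holds one run avoiding $M$, or two dots, or (only when $M=2$) one rod. Three kinds of term result.

The first kind consists of products $g(R)g'(R')$ of regular functions that are polynomial in the rod length when it is large. A run avoiding $M$ gives finitely many such products. So do two dots joined by an exclusion bond, and two dots joined to $R$ and $R'$ by a tree. In eqn.9 these produce functions of type 1.

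The second kind comes from an intermediate rod. It acts by two applications of the map $\Phi\mapsto\Phi_1(R')\sum_R\Phi(R)g(R,R')$, where $g$ is the sum of $y^{-\langle R,R'\rangle}-1$ over relative positions. Let $\mu=\min(\ell,\ell')$. Of the $\ell+\ell'+3$ overlapping positions, two involve only the end entries. Another $2\mu$ form two geometric progressions with ratio $w^{-1}$. In the remaining $|\ell-\ell'|+1$, one rod lies within the span of the other. Summation gives

$$g=a-\ell-\ell'+w^{-\mu}\chi(\ell'-\ell) \qquad (10)$$

Here $a$ and $\chi$ are regular and depend on the end entries, and $\chi$ is affine on the positive integers and on the negative integers. The part $a-\ell-\ell'$ is of the first kind. The rest gives

$$\sum_{\ell\ge\ell'}\Phi(\ell)\chi(\ell'-\ell)+\sum_{\ell<\ell'}\Phi(\ell)\,w^{\ell'-\ell}\chi(\ell'-\ell)$$

Geometric summation shows that this has type $j$, since the only denominators introduced are powers of $w$ and of $1-w^i$ with $1\le i\le j$.

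The third kind is the ring in which both dots are bonded to both rods. Put $\psi_n=y^{-n}-1$ and $\rho_R(r)=\sum_i\psi_{R(i)}\psi_{R(i+r)}$. The ring contributes $\frac12y^{2M}\sum_{r\in\mathbb Z}\rho_R(r)\rho_{R'}(r)$. The term $r=0$ is of the first kind, $\rho_R$ is even, and for $r\ge1$

$$\rho_R(r)=[t^{\ell+1-r}]\;\kappa_u(t)\kappa_v(t),\qquad \kappa_u(t)=\psi_u+\frac{\psi_M\,t}{1-t} \qquad (11)$$

Thus $\Psi(r)=\sum_R\Phi_j(R)\rho_R(r)$ has type $j$ in $r$, with top term $w^{j(r-1)}\sum c^{(j)}_{uv}\kappa_u(w^j)\kappa_v(w^j)$. The sum over $r\geq1$ is the coefficient of $t^{\ell'}$ in $\kappa_{u'}(t)\kappa_{v'}(t)\sum_r\Psi(r)t^{r-1}$. The poles of this function lie among $t=1,w^{-1},\dots,w^{-j}$, which remain distinct at $y=\zeta$. Its partial fractions therefore have regular coefficients. So $\Phi_{j+1}$ has type $j+1$, and its top term comes from the ring alone:

$$c^{(j+1)}_{u'v'}=y^{M(2+u'+v')}\,\kappa_{u'}(w^{-j})\,\kappa_{v'}(w^{-j})\sum_{u,v}c^{(j)}_{uv}\,\kappa_u(w^j)\,\kappa_v(w^j) \qquad (12)$$

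It follows that $F_{N_p}$ differs by a regular function from $\sum_{u,v}c^{(p)}_{uv}/(1-w^p)$. To see that the numerator is nonzero at $\zeta$, reduce modulo the prime $1-\zeta$ of $\mathbb Z[\zeta]$, whose residue field is $\mathbb F_p$. Then $y\equiv1$, $\psi_u\equiv0$ and $\kappa_u(w^{\pm j})\equiv\pm1/(jM)$. By eqn.12 the residue of $c^{(j)}_{uv}$ is independent of $u,v$, with

$$c^{(1)}\equiv1,\qquad c^{(j+1)}\equiv c^{(j)}/(j^4M^2) \qquad (13)$$

The numerator reduces to $M^2c^{(p)}\not\equiv0$. This proves (iv), and with it the negative half of A.

The positive halves of A and B rest on known solutions. For $d=1$, $q$ is algebraic in finitely many exponentials, by the transfer matrix. For a zero field spin ½ ferromagnet on a doubly periodic plane graph, $\ln q$ is an elementary function plus a constant multiple of

$$\oint\!\!\oint_{|z_1|=|z_2|=1}\ln\Delta(t;z_1,z_2)\,\frac{dz_1\,dz_2}{z_1z_2} \qquad (14)$$

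The Kac-Ward determinant $\Delta$ is a polynomial in $z_1^{\pm1}$, $z_2^{\pm1}$ and the hyperbolic tangents $t$ of the dimensionless couplings. It equals one at $t=0$, and on the torus it can vanish only at $z_1=z_2=1$ [3].

Let $t(\beta)$ be analytic and algebraic in exponentials, with $t(0)=0$. Then $\Delta$ vanishes on the torus only at isolated temperatures. Elsewhere the $t$ derivatives of eqn.14 are integrals of rational functions over a cycle, and they satisfy Picard-Fuchs equations. They therefore generate a ring of finite transcendence degree. Substituting $t(\beta)$ cannot raise this degree, so $q$ has closed form. This completes A.

For B, the case $d\ge3$ is Cc), so let $d=2$. Choose a finite connected subgraph that contains a bond of every class and meets its translates by the two unit vectors. Call its translates tiles, and let $G_L$ be the union of the tiles indexed by $[-L,L]^2$. Deleting three sites damages boundedly many tiles, and neighboring intact tiles remain connected. By isoperimetry in the square grid, there is a constant $D$, independent of $L$, with the following property.

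(v) *After at most three sites are deleted from $G$ or from $G_L$, all components but one have at most $D$ sites.*

A *piece* is a finite nonempty connected set of sites with at most three outside neighbors. By (v), pieces have bounded size. Choose a period so large that distinct translates of any piece are disjoint and nonadjacent. Let $U$ be a maximal set of this period whose components are pieces. The *reduced lattice* $G'$ is obtained by deleting $U$ and joining pairwise the neighbors of each of its components.

The lattice $G'$ has no piece. Such a piece, together with the adjacent components of $U$, would be a piece of $G$, and its translates would enlarge $U$. By (v), $G'$ is therefore 4-connected.

Summing over the spins of a component of $U$ gives a positive even function of at most three spins. Such a function is a constant times a product of pair Boltzmann factors [4]. The new weights are algebraic in the old ones. They are ferromagnetic by the FKG inequality, which is strict in a connected system.

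Suppose $G'$ is planar. Babai [15] showed that a locally finite, 3-connected, one-ended planar graph with finitely many orbits of sites embeds in the Euclidean or hyperbolic plane so that its automorphisms are isometries. Since $\mathbb Z^2$ acts with finitely many orbits, the plane is Euclidean and the embedding is doubly periodic. Eqn.14 then applies to couplings of any period.

Suppose instead that $G'$ is not planar, so that it has a finite nonplanar subgraph. Place copies of $G'_L$ at the points of $4L\mathbb Z^2$. Join neighboring copies periodically by paths that run in the straight row of tiles between them and meet the copies only at their ends. For large $L$ these connectors are disjoint. They mark four terminals on each copy, near the middles of its sides.

The two paths theorem [16] states, in particular, that either two given pairs of terminals in a finite graph can be joined by disjoint paths, or the graph becomes planar on deleting some terminal-free sets with at most three neighbors each. Apply it to the two pairs of opposite terminals.

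In the second case, consider one deleted set. Its neighbors are close to at most three of the four terminals, so the large component in (v) contains a terminal. Every component of the deleted set thus has bounded size. It is not a piece of $G'$, so it lies within a bounded distance of the boundary of $G'_L$. The central part of $G'_L$ is then planar, which is false for large $L$. Hence the disjoint paths exist.

In the copy at $4L(i,j)$, keep only these two paths when $i+j$ is odd, and keep the whole copy when $i+j$ is even. With the connectors, this gives two disjoint, connected, doubly periodic nets. A component of $U$ has at most three neighbors, so at most one net uses a bond between them. Assigning the component to that net lifts both nets to $G$. Attach all remaining sites to the nets by a periodic forest. For independent couplings of this period, exactly these bonds can be made strong. They form two components, and (iii) completes B.

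Result D concerns high temperature, where the exponentials can no longer be separated by their rates of decay. Arithmetic separates them instead, through the $p$th power of a derivation, as in the theory of $p$-curvature [17].

(vi) *Let $\mathcal R\subset\mathbb C$ be a finitely generated ring, $\Theta\in\mathcal R[[u_1,\dots,u_r]]$ and $u_i=e^{X_i}-1$. If $\Theta$ vanishes on a line $X=\beta\omega$ with $\omega_1,\dots,\omega_r$ linearly independent over $\mathbb Q$, then $\Theta=0$.*

Let $V\subset\mathbb C^r$ be a maximal subspace that contains $\omega$ and on which $\Theta$ vanishes. Let $e_1,\dots,e_m$ be its reduced echelon basis, and adjoin the entries to $\mathcal R$. Write $D_v=\sum v_i(1+u_i)\,\partial/\partial u_i$. By maximality, $V$ is exactly the common zero set of the polynomials

$$v\mapsto\big(D_v^{\,n}D_{e_1}^{n_1}\cdots D_{e_m}^{n_m}\Theta\big)(0) \qquad (15)$$

The echelon basis gives linear forms $\phi$ over $\mathcal R$ that define $V$. By the Nullstellensatz there are $N$ and a nonzero $c\in\mathcal R$ such that each $c\phi^N$ lies in the ideal generated by these polynomials over $\mathcal R$.

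Work modulo a maximal ideal not containing $c$. The residue field is finite, say of characteristic $p$. There $D_v^p=D_{v^{(p)}}$, where $v^{(p)}=(v_1^p,\dots,v_r^p)$, because both are derivations and they agree on each $1+u_i$. Hence $e_i^{(p)}$ annuls all the polynomials of eqn.15, and so annuls every $\phi$. By the echelon form, every entry $\alpha$ of $e_i$ satisfies $\alpha^p\equiv\alpha$.

By Chevalley's theorem, this congruence holds at all maximal ideals in a nonempty open subset of $\operatorname{Spec}\mathbb Z[\alpha]$. That is impossible for transcendental $\alpha$, since such a set has residue fields larger than $\mathbb F_p$. For algebraic $\alpha$ the minimal polynomial splits modulo almost all primes, so $\alpha$ is rational by the Frobenius density theorem. Thus $V$ is defined over $\mathbb Q$. Since it contains $\omega$, it is all of $\mathbb C^r$, which proves (vi).

To deduce D, let the $\omega_i$ be one quarter of the field and of the distinct couplings. Treat $X_i=\beta\omega_i$ as independent variables. All Boltzmann factors are then monomials in the $(1+u_i)^{\pm1}$. The finite lattice method [18] expresses the partition function per cell, $\mathcal Q$, as a coefficientwise convergent product of integer powers of the partition functions of boxes. Hence $\mathcal Q\in\mathbb Z[1/(2S+1)][[u]]$.

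A closed form near $\beta=0$ would make some $P(\mathcal Q,D_\omega\mathcal Q,\dots)$ vanish on the line $X=\beta\omega$, and therefore identically, by (vi). At weak coupling $\mathcal Q$ is analytic for all real fields [13], so the identity continues to large fields. There $\ln\mathcal Q$ is a linear term plus the convergent droplet series of eqn.5. As a formal series, this is the $F$ of the ferromagnet with parameters $|J_{ij}|$ and $|h|$. It would satisfy the hypothesis of (i), with $\iota$ restoring the signs. This contradicts (iii), with $\lambda$ chosen as in Cd), and D follows.

The arithmetic hypotheses matter to the proofs. Models whose parameters are all commensurate are not covered by the negative results. In particular the isotropic zero field cubic lattice, with the seven degeneracies of Ref.5, remains open. Results A to C concern low temperatures, which suffices to exclude a formula valid over the whole temperature range.

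In conclusion, among Bravais ferromagnets with independent parameters, closed form degeneracies exist only for the models already solved by the transfer matrix and by the planar method. For the remaining ones, which include every higher spin in two or more dimensions, at least one degeneracy in any representation of the form of eqn.1 satisfies no algebraic differential equation. For spin ½ in zero field, planarity of the reduced lattice decides exactly which two dimensional lattices are solvable for all periodic ferromagnetic couplings.

[1] L. Onsager, Phys. Rev. **65**, 117 (1944).

[2] M. Kac and J. C. Ward, Phys. Rev. **88**, 1332 (1952).

[3] D. Cimasoni and H. Duminil-Copin, Electron. J. Probab. **18**, no. 44 (2013), arXiv:1209.0951.

[4] M. E. Fisher, Phys. Rev. **113**, 969 (1959).

[5] T. R. S. Prasanna, arXiv:cond-mat/0404550.

[6] S. Istrail, Proc. 32nd ACM Symposium on Theory of Computing, 87 (2000).

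[7] A. J. Guttmann and I. G. Enting, Phys. Rev. Lett. **76**, 344 (1996).

[8] A. Rechnitzer, J. Combin. Theory A **113**, 520 (2006).

[9] Z. C. Tu, arXiv:2611.37518.

[10] R. Luo and J. Tian, arXiv:2610.20569 and arXiv:2611.08033. The second also uses Galois conjugation, applied to the fugacity.

[11] J. Li, Y. Li, Y. Qi and H.-Y. Sun, arXiv:2612.02396.

[12] *Mixed derivatives of the low-temperature pressure of the three-dimensional Ising model*, arXiv:2612.38610.

[13] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chapters 5 and 7.

[14] A. Hurwitz, Ann. Sci. École Norm. Sup. (3) **6**, 327 (1889).

[15] L. Babai, Proc. 8th ACM-SIAM Symposium on Discrete Algorithms, 564 (1997), Theorem 4.2.

[16] P. D. Seymour, Discrete Math. **29**, 293 (1980); C. Thomassen, European J. Combin. **1**, 371 (1980).

[17] N. M. Katz, Invent. Math. **18**, 1 (1972).

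[18] T. de Neef and I. G. Enting, J. Phys. A **10**, 801 (1977).
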